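\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{Exact ground states of polarized Fermi gases in quasi-one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature mean-field energy of an imbalanced Fermi gas in an array of
tubes is minimized without an ansatz, in the limit of deep lattices and weak
coupling. Among all pairing fields that depend only on the axial coordinate we find
the exact minimum, at every partial polarization and through the whole crossover in
the hopping $J$. In a square array the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state
then ends in a third-order transition at an explicit $J_c$, and becomes gapless at
exactly $J_c/2$. We next let the field vary freely from tube to tube. For
polarizations up to $1/4$, the in-phase cosine is proved to be the unique ground
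state when $J\le J_c/4$ (square array) or $J\le J_c/2$ (planar array). No paired
structure survives above $1.77J_c$. In a planar array, a two-dimensional crystal
lies below every striped state near $J_c$ and persists beyond the linear
instability.
\end{abstract}

\maketitle

\section{Introduction}

The Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{fflo} occupies a narrow
window in a three-dimensional (3D) Fermi gas and most of the polarized phase diagram
in one dimension (1D). Arrays of tubes formed by optical lattices connect these
limits \cite{revelle}. Cui and Wang \cite{cui} treated planar and square arrays
numerically, using the exact band spectrum and a single plane wave for the pairing
field. They found that the dimensional crossover favors FFLO, with a polarization
window of about $25\%$ and a second-order boundary to the normal (N) state.

It has remained unclear which state actually has the lowest energy in this
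crossover. Parish \emph{et al.} \cite{parish} identified gapped (commensurate) and
gapless (incommensurate) FFLO phases. They assumed the FFLO-N transition to be
continuous and estimated the closing of the gap from a plane wave. Later work used
numerical self-consistent solutions \cite{sun,sundar} or the linearized gap
equation \cite{lebed,miyawaki}. These methods do not exclude other structures, and
in free 3D space a crystal does preempt the linear instability \cite{combescot}.
Exact solutions are known in strictly 1D models \cite{machida,several}. The
rigorous results of Refs.~\cite{fhs,lemm} concern translation-invariant states.

In this work we solve the minimization problem for deep lattices and weak coupling.
The natural unit of the hopping $J$ is
\begin{equation}
J_c=\frac{1-P^2}{16P^2}\,\frac{\Delta_0^2}{E_F},\label{Jc}
\end{equation}
where $P$ is the polarization, and $E_F$ and $\Delta_0$ are the Fermi energy and gap
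of an unpolarized tube of the same density. There are four results.
\begin{enumerate}
\item[(i)] Among all fields that are the same on every tube, a single cosine
minimizes the energy for $J<J_c$, and the normal state does so for $J>J_c$. Within
this class the transition is first order in a planar array and third order in a
square array.
\item[(ii)] For $0<P\le1/4$ the cosine is the unique minimum among fields with
\emph{arbitrary} transverse structure, if $0<J\le J_c/2$ (planar) or $0<J\le J_c/4$
(square). Uniqueness is up to a phase and a translation.
\item[(iii)] For $J>e^{\pi/2-1}J_c\simeq1.77J_c$ the normal state is the unique
minimum among all such fields.
\item[(iv)] In a planar array with $J$ close to $J_c$, on either side, a field
modulated in both directions has lower energy than every field in class (i),
including the normal state.
\end{enumerate}
To our knowledge, (ii) is the first proof that a specific FFLO state is the absolute
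mean-field minimum for coupled tubes. Result (iv) shows that some restriction on $J$
in (ii) is necessary, at least for the planar array.

Section \ref{model} derives the low-energy model by the usual linearization about
the Fermi points and proves a general energy inequality. Results (i)--(iv) are exact
statements about that model and are obtained in Sec.~\ref{phase}. Section
\ref{trap} treats a harmonic trap, and Sec.~\ref{summary} is a summary.

\section{General model}\label{model}

In a deep lattice the lowest band is $k_z^2/2m+T({\bf k})$. Here $T=-2J\cos k_x$ for
a planar array and $T=-2J(\cos k_x+\cos k_y)$ for a square array, with $\hbar$ and
the lattice constant set to one. Atoms in one tube attract with contact coupling
$g_1<0$. As in Ref.~\cite{cui}, we use mean-field theory in the pairing channel at
fixed chemical potentials. Write
\[
\mu_{\uparrow,\downarrow}=\mu\pm h=\frac{k_{\uparrow,\downarrow}^2}{2m},\qquad
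k_{\uparrow,\downarrow}=k_F(1\pm P),\qquad v=\frac{k_F}{m},\qquad
E_F=\frac{k_F^2}{2m},\qquad \Delta_0=8E_Fe^{-\pi v/|g_1|}.
\]
We take $\Delta_0/E_F\to0$ at fixed $0<P<1$ and fixed $J/J_c$. In this limit $P$ is
the actual polarization.

The pair susceptibility of a single tube is
\[
\chi(q)=\frac{m}{4\pi\kappa}\sum_\sigma
\ln\left|\frac{(\kappa+k_\sigma)^2-q^2/4}{(\kappa-k_\sigma)^2-q^2/4}\right|,\qquad
\kappa^2=\frac{k_\uparrow^2+k_\downarrow^2}{2}-\frac{q^2}{4}.
\]
It diverges only at $q=\pm Q$, where $Q=k_\uparrow-k_\downarrow$. Near that point
$\chi(Q+q_z)\simeq(2\pi v)^{-1}\ln[4k_F/(P|q_z|)]$, so that
\begin{equation}
\frac1{|g_1|}-\chi(Q+q_z)\simeq\frac1{2\pi v}\ln\frac{u|q_z|}{\Delta_1},\qquad
u=v(1-P^2),\qquad \Delta_1=\frac{(1-P^2)\Delta_0^2}{8PE_F}.\label{match}
\end{equation}
The pairing field on tube $j$ is therefore
$\Phi_j(z)=F_j^+(z)e^{iQz}+F_j^-(z)e^{-iQz}$. The envelopes vary slowly on the scale
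$1/Q$ and are otherwise arbitrary.

The envelope $F^+$ couples the Fermi points $(+k_\uparrow,-k_\downarrow)$, and $F^-$
couples their mirror images. All other processes have energy denominators of order
$E_F$. Their second-order part is contained in Eq.~(\ref{match}), and their higher
orders vanish in our limit. The energy thus splits into two equivalent problems. For
$F^+$ the Bogoliubov-de Gennes operator has diagonal entries $v(1+P)p+T$ and
$-v(1-P)p-T$, with $p=-i\partial_z$.

The two velocities can be made equal. In the eigenvalue equation at energy $E$,
multiply the two components by $\sqrt{1\pm P}$ and remove the common factor
$e^{-iPEz/u}$. This factor does not affect the density of states. With
$\Delta_j=\sqrt{1-P^2}\,F_j^+$, the result is the eigenvalue equation of
\begin{equation}
H=H_1+D,\qquad H_1=\begin{pmatrix}\xi&\Delta\\ \Delta^*&-\xi\end{pmatrix},\qquad
\xi=up+T,\qquad D=-PT.\label{H}
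\end{equation}
Let $H_0$ denote $H$ at $\Delta=0$. For $N$ tubes of length $L$, the energy per unit
length of tube, relative to the normal state, is
\begin{equation}
\Omega[\Delta]=\lim_{\Lambda\to\infty}\ \lim_{N,L\to\infty}
\left[-\frac{\Tr(|H|-|H_0|)}{2NL}
+\frac{\eta^2}{2\pi u}\ln\frac{2\Lambda}{\Delta_1}\right],\qquad
\eta^2=\overline{|\Delta|^2}=\sum_{\bf q}|\Delta_{\bf q}|^2.\label{Omega}
\end{equation}
The operators are restricted to $|up|\le\Lambda$, and the last term is fixed by
Eq.~(\ref{match}). We admit all complex fields $\Delta_j(z)$ that are smooth in $z$
and periodic, with any unit cell. Brackets $\langle\cdots\rangle$ will denote
averages over ${\bf k}$. We also define
\[
R=2PJ,\qquad \rho=\|D\|=\begin{cases}R&\text{(planar)},\\2R&\text{(square)},\end{cases}
\qquad\text{so that}\qquad \frac R{\Delta_1}=\frac J{J_c}.
\]

First consider fields $\Delta(z)$ that are the same on every tube. Then ${\bf k}$ is
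conserved, and the term $T$ in $\xi$ is removed by shifting $p$. Every ${\bf k}$ sees
the same Dirac operator, displaced in energy by $D({\bf k})$.

Let $\gamma(\zeta)/u$ be the Lyapunov exponent of that operator at
$\zeta=E+i\omega$, $\omega\ge0$. We use three standard properties of periodic Dirac
operators \cite{korotyaev,thouless}.
\begin{enumerate}
\item[(a)] On the real axis $\gamma\ge0$, and $\int\gamma(E)\,dE=\pi\eta^2/2$.
\item[(b)] $\gamma(E+i\omega)-\omega$ is the Poisson integral of $\gamma(E)$.
\item[(c)] $[\gamma(\zeta)-\omega]/u$ is the integral of $\ln|E'-\zeta|$ against the
change of the density of states (the Thouless formula). Hence $\partial_\omega\gamma$
is $\pi u$ times the Poisson integral of the density of states, and is nonnegative.
\end{enumerate}
Insert $\frac12(|x|-|x_0|)=\pi^{-1}\int_0^\infty d\omega\,
\ln|(x-i\omega)/(x_0-i\omega)|$ into Eq.~(\ref{Omega}). Only the second order in
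$\Delta$ depends on the cutoff, and it is the same for the cutoffs
$\omega\le\Lambda$ and $|up|\le\Lambda$. Using (c), (b) and (a) in turn gives
\begin{equation}
\Omega=\frac1{\pi^2u}\int\gamma(E)V(E)\,dE,\qquad
V(E)=\left\langle\ln\frac{2|E-D|}{\Delta_1}\right\rangle.\label{spec}
\end{equation}

The function $V$ follows from the elementary integral
\begin{equation}
\lambda_r(x)\equiv\int_0^\pi\frac{d\theta}{\pi}\ln\frac{2|x-r\cos\theta|}{\Delta_1}
=\begin{cases}\ln(r/\Delta_1),&|x|\le r,\\
\ln\big[(|x|+\sqrt{x^2-r^2})/\Delta_1\big],&|x|>r.\end{cases}\label{lam}
\end{equation}
For the planar array $V=\lambda_R(E)$, and for the square array
$V=\langle\lambda_R(E-R\cos k_y)\rangle$. Since $\lambda_R$ is nondecreasing on
$[-R,\infty)$, in both cases $V$ is even and nondecreasing in $|E|$. Therefore
\[
U(r)=\int_0^\pi\frac{d\theta}{\pi}\,V(r\cos\theta)
\]
is nondecreasing, with $U(0)=V(0)=\ln(J/J_c)$.

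We now show that \emph{a constant envelope has the lowest energy at given mean
square amplitude}:
\begin{equation}
\Omega[\Delta(z)]\ \ge\ \frac1{\pi u}\int_0^\eta rU(r)\,dr\ =\ \Omega[\Delta\equiv\eta].
\label{rearr}
\end{equation}
Define
\[
M(r)=\frac2\pi\int_{|E|>r}\frac{\gamma(E)\,|E|}{\sqrt{E^2-r^2}}\,dE\ \ge0,
\]
and let $\gamma_r(\zeta)=\mathrm{Re}\sqrt{r^2-\zeta^2}$ be the exponent for the
constant field $r$. By (b), the symmetry of the Poisson kernel, and (c),
\[
\int\gamma(E)\,[\partial_\omega\gamma_r(E+i\omega)-1]\,dE
=\int\gamma_r(E)\,[\partial_\omega\gamma(E+i\omega)-1]\,dE\ \ge-\frac{\pi r^2}{2}.
\]
As $\omega\to0$ the left side tends to $\frac\pi2[M(r)-\eta^2]$. Hence
\begin{equation}
M(r)\ge\max(\eta^2-r^2,0).\label{M}
\end{equation}
For $\Delta\equiv\eta$ this is an equality at every $r$, because the density of
states vanishes for $|E|<\eta$ and $\gamma$ vanishes for $|E|>\eta$.

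Next, $U'(r)=\frac2{\pi r}\int_0^rV'(x)\,x\,dx/\sqrt{r^2-x^2}$ has the Abel inverse
\[
V(E)=U(0)+|E|\int_0^{|E|}\frac{U'(r)\,dr}{\sqrt{E^2-r^2}}.
\]
Equation (\ref{spec}) therefore reads
$2\pi u\,\Omega=\eta^2U(0)+\int_0^\infty U'(r)M(r)\,dr$. Since $U'\ge0$,
Eq.~(\ref{M}) and an integration by parts prove Eq.~(\ref{rearr}).

\section{Phase diagrams}\label{phase}

By Eq.~(\ref{rearr}), the minimum over fields $\Delta(z)$ is the normal state when
$J>J_c$. When $J<J_c$ it is attained at the constant $\Delta_*$ that solves
\begin{equation}
U(\Delta_*)=0,\qquad\text{so that}\qquad
\Phi_j(z)=\frac{2\Delta_*}{\sqrt{1-P^2}}\cos Qz.\label{LO}
\end{equation}
Gap equations of this form are familiar from imperfectly nested density waves
\cite{yamaji}. Equation (\ref{rearr}) adds that no shifted wave vector, soliton
lattice or other axial profile has lower energy. We evaluate this solution for the
two arrays and then turn to general fields.

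\subsection{Planar array in an effective 2D space}

Equation (\ref{lam}) gives $U(r)=\ln[\max(r,R)/\Delta_1]$. For all $J<J_c$,
\begin{equation}
\Delta_*=\Delta_1,\qquad
\Omega=-\frac{\Delta_1^2}{4\pi u}\left(1-\frac{J^2}{J_c^2}\right).\label{planar}
\end{equation}
The spectrum $\pm\sqrt{\xi^2+\Delta_1^2}+R\cos k_x$ is gapped. At $J_c$ the gap closes
and the amplitude drops from $\Delta_1$ to zero. Within this class the transition is
therefore first order, although it coincides with the linear instability.

We now prove result (iv). Set $J=J_c$, where the constant field $\Delta_1$ has
$\Omega=0$. Let $\psi_0$ be a smooth, real, normalized function of compact support in
the plane. For small $\epsilon$ put
\[
\psi(j,z)=\psi_0\big(\epsilon j\sqrt{u/\Delta_1},\ \epsilon z\sqrt{\Delta_1/u}\big),
\qquad \Delta_j(z)=\Delta_1-2\pi u\,\epsilon^2\psi^2,
\]
and repeat this depression periodically with disjoint supports. Because $\Tr H=0$,
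we have $-\frac12\Tr|H|\le\Tr H\Gamma$ for every projector $\Gamma$. We take for
$\Gamma$ the negative-energy projector $\Pi$ of $H_1$, with one particle added and
one removed at each depression.

The energy of $\Pi$ is found with the help of a symmetry. Let $\Theta$ be complex
conjugation, followed by $\sigma_x$ and by a change of sign on alternate tubes. For
either array, with an even number of tubes in each direction,
\begin{equation}
\Theta H_1\Theta^{-1}=H_1,\qquad\Theta D\Theta^{-1}=-D.\label{sym}
\end{equation}
Thus $\Tr D\Pi=0$, and the energy of $\Pi$ is Eq.~(\ref{Omega}) with $D$ omitted.
Since $H_1$ is gapped, ordinary perturbation theory in $\delta\Delta=\Delta-\Delta_1$
applies. By Eq.~(\ref{rearr}) with $U=\ln(r/\Delta_1)$, the first order vanishes and
the second order is $(\delta\Delta)^2/2\pi u$ at long wavelengths. Each depression
therefore costs $2\pi u\epsilon^2\int\psi_0^4+o(\epsilon^2)$.

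The added particle is a wave packet with envelope $\epsilon\psi$ in the upper band of
the constant field, centered at $k_x=\pi$, $\xi=0$. Near this point the energy is
$u^2\delta p^2/2\Delta_1+\Delta_1\delta k_x^2/2$, and the spinor has $\sigma_x=1$.
The energy of the packet is
\[
\epsilon^2\Big[\frac u2\int|\nabla\psi_0|^2-2\pi u\int\psi_0^4\Big]+o(\epsilon^2).
\]
The hole, centered at $k_x=0$, $\xi=0$ in the lower band, contributes the same amount.
The depressions change $\Pi$ by $O(\epsilon^2)$ in norm, and $H$ acting on a packet is
$O(\epsilon^2)$. Projecting the packets onto the ranges of $1-\Pi$ and $\Pi$ and
orthonormalizing them therefore changes their energies only by $O(\epsilon^4)$. The
total energy per depression is
\begin{equation}
u\epsilon^2\Big[\int|\nabla\psi_0|^2-2\pi\int\psi_0^4\Big]+o(\epsilon^2).
\end{equation}
For $\psi_0=\sqrt{3/\pi}\,(1+r^2)^{-2}$ the bracket equals $12/5-18/7=-6/35$. It stays
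negative when $\psi_0$ is cut off at a large radius. This is the same inequality that
makes one bound state violate the semiclassical Lieb-Thirring bound in two dimensions
\cite{lt}.

We have found a periodic field with $\Omega<0$ at $J_c$. At fixed field $\Omega$ is
continuous in $J$, while the energy (\ref{planar}) tends to zero at $J_c$. The
crystal therefore lies below every field $\Delta(z)$ in an interval around $J_c$. In
particular, the linear instability is not the FFLO-N boundary of the planar array.

\subsection{Square array in a 3D space}

Here $U(r)=\langle\lambda_r(R\cos k_x+R\cos k_y)\rangle$, which equals
$\ln(r/\Delta_1)$ for $r\ge2R$. Hence
\begin{equation}
\Delta_*=\Delta_1,\qquad
\Omega=-\frac{\Delta_1^2}{4\pi u}\left(1-\frac{2J^2}{J_c^2}\right)
\qquad(J\le J_c/2).
\end{equation}
For $J>J_c/2$ we have $U(2R)>0$, so $\Delta_*<2R$ and the spectrum
$\pm\sqrt{\xi^2+\Delta_*^2}+D$ has Fermi pockets. Within this class, the
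commensurate-incommensurate transition of Ref.~\cite{parish} is thus exactly at
$J_c/2$. The wave vector stays equal to $Q$ on both sides.

Near $J_c$ we need $V$ at small $E>0$. Only $k_y=\pi+y$ with $y^2\lesssim2E/R$
contributes to $V'$, and
\[
V'(0^+)=\lim_{E\to0^+}\int_{Ry^2<2E}\frac{dy}{2\pi}\frac1{\sqrt{2RE-R^2y^2}}=\frac1{2R}.
\]
Then $U(r)=\ln(J/J_c)+r/(\pi R)+o(r)$, and Eqs.~(\ref{rearr}) and (\ref{LO}) give
\begin{equation}
\Delta_*\simeq\pi\Delta_1\Big(1-\frac J{J_c}\Big),\qquad
\Omega\simeq-\frac{\pi\Delta_1^2}{6u}\Big(1-\frac J{J_c}\Big)^3.\label{third}
\end{equation}
The amplitude vanishes linearly and the transition is third order. The cause is a
term $|\Delta|^3$ in the energy, produced by the saddle points of the transverse band.
This completes result (i).

\subsection{Arbitrary transverse structure}

We first prove result (ii), in the following form. \emph{If $P\le1/4$ and
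$0<\rho\le\Delta_1/2$, then $\Omega[\Delta]\ge\Omega[\Delta_1]$ for every field
$\Delta_j(z)$, with equality only for a constant of modulus $\Delta_1$.}

Set $\Delta_1=1$ and work at finite $N$, $L$ and $\Lambda$. Let
$S_\pm=\mathrm{sgn}(H_1\pm D)$, with $\mathrm{sgn}\,0=1$, and define
$S=(S_++S_-)/2$ and $C=(S_+-S_-)/2$. These obey the relations for a pair of
projections \cite{avron}, $S^2+C^2=1$ and $SC=-CS$. By Eq.~(\ref{sym}),
$\Tr|H_1+D|=\Tr|H_1-D|$, so
\[
\Tr|H|=\Tr SH_1+\Tr CD.
\]
Introduce the diagonal operator $\mathcal E=\sqrt{\xi^2+1}$ and the quantity
\[
B=\tfrac12\Tr(\mathcal E+\mathcal E^{-1}H_1^2)-\Tr|H|,
\]
which vanishes for $\Delta\equiv1$. We have
$\Tr\mathcal E^{-1}H_1^2\le\Tr\mathcal E^{-1}(\xi^2+\eta^2)$. Moreover,
$\Tr\mathcal E^{-1}/4NL$ approaches $\ln(2\Lambda)/2\pi u$, the coefficient of
$\eta^2$ in Eq.~(\ref{Omega}). The terms in $\eta^2$ cancel, leaving
\begin{equation}
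\Omega[\Delta]-\Omega[1]\ \ge\ \liminf\frac B{2NL}.\label{B0}
\end{equation}

Let $\alpha,\beta$ label momentum and Nambu component. Abbreviate
$\Sigma=\mathcal E_\alpha+\mathcal E_\beta\ge2$ and $\delta=D_\alpha-D_\beta$, so that
$|\delta|\le2\rho\le1$. Using $S^2+C^2=1$ and completing the square,
\begin{equation}
B=\sum_{\alpha\beta}\left[\frac\Sigma4\Big|S_{\alpha\beta}-\frac{2H_{1\alpha\beta}}\Sigma\Big|^2
+\frac{(\mathcal E_\alpha-\mathcal E_\beta)^2}{4\mathcal E_\alpha\mathcal E_\beta\Sigma}
|H_{1\alpha\beta}|^2\right]+\tfrac12\Tr\mathcal EC^2-\Tr CD.\label{B1}
\end{equation}

To control the last two terms put $X=SC$. Then $X^\dagger=-X$,
$X^\dagger X=C^2-C^4$, and
\[
\Tr CD=\Tr DC^3+\tfrac12\Tr[D,S]X.
\]
We have $\Tr DC^3\le\rho\,\Tr|C|^3$, together with $C^2\ge X^\dagger X$ and
$C^2-|C|^3\ge\frac12X^\dagger X$. Since $\mathcal E\ge2\rho$, these give
\[
\tfrac12\Tr\mathcal EC^2-\Tr DC^3
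\ge\tfrac12\Tr(\mathcal E-2\rho)C^2+\rho\,\Tr(C^2-|C|^3)
\ge\sum_{\alpha\beta}\frac{\Sigma-2\rho}{4}|X_{\alpha\beta}|^2.
\]
Minimizing over each $X_{\alpha\beta}$ and using $2\rho\le1$,
\[
\tfrac12\Tr\mathcal EC^2-\Tr CD\ge
-\sum_{\alpha\beta}\frac{\delta^2|S_{\alpha\beta}|^2}{4(\Sigma-1)}.
\]
We insert this in Eq.~(\ref{B1}) and minimize over each $S_{\alpha\beta}$. With
$\delta^2\le1$ the result is
\begin{equation}
B\ge\sum_{\alpha\beta}|H_{1\alpha\beta}|^2\left[
\frac{(\mathcal E_\alpha-\mathcal E_\beta)^2}{4\mathcal E_\alpha\mathcal E_\beta\Sigma}
-\frac{\delta^2}{\Sigma(\Sigma^2-\Sigma-1)}\right].\label{B2}
\end{equation}
The diagonal terms vanish, so the right side is a quadratic form in $\Delta$.

Consider one Fourier component $\Delta_{\bf q}$, and set
$\tau=T({\bf k}+{\bf q}_\perp)-T({\bf k})$. Then $\delta=-P\tau$, and
$x\equiv(\xi_\alpha-\xi_\beta)/2=(uq_z+\tau)/2$. Neither depends on $p$. To integrate
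over $p$, write $\xi_{\alpha,\beta}=\sinh(\theta\pm\phi)$ and $t=\tanh\theta$. At fixed
$x=\cosh\theta\sinh\phi$,
\[
\Sigma^2=4(\cosh^2\theta+x^2),\qquad \mathcal E_\alpha-\mathcal E_\beta=2xt,\qquad
u\,dp=\frac{2\mathcal E_\alpha\mathcal E_\beta}{\Sigma}\,d\theta\le\frac\Sigma2\,d\theta.
\]
We also use $\Sigma^2-\Sigma-1\ge\frac34\Sigma^2-2$. Equations (\ref{B0}) and
(\ref{B2}) then become
\begin{equation}
\Omega[\Delta]-\Omega[1]\ge\frac1{2\pi u}\sum_{\bf q}|\Delta_{\bf q}|^2
\big\langle I(x^2)-\delta^2\ell(x^2)\big\rangle,\label{B3}
\end{equation}
where
\[
I(y)=\int_0^1\frac{yt^2\,dt}{1+y(1-t^2)}=\sqrt{\frac{1+y}{y}}\,\mathrm{arsinh}\sqrt y-1,
\qquad \ell(y)=\int_0^1\frac{dt}{1+2t^2+3y(1-t^2)}.
\]

The integrands show that $I$ and $-\ell$ are increasing and concave. So is
$f=I-\delta^2\ell$. Pair each ${\bf k}$ with the point shifted by $\pi$ in every
lattice direction, which reverses $\tau$. The two values $x_\pm=(uq_z\pm\tau)/2$
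satisfy $x_+^2+x_-^2\ge\tau^2/2\ge8\delta^2$, because $P\le1/4$. Therefore
\[
f(x_+^2)+f(x_-^2)\ge f(0)+f(8\delta^2)=I(8\delta^2)-\delta^2\big[\ell(0)+\ell(8\delta^2)\big].
\]
The values needed are $I(3)>0.52$, $I(8)>0.86$, and
\[
\ell(0)=\frac{\arctan\sqrt2}{\sqrt2}<0.68,\qquad
\ell(3)=\frac{\mathrm{artanh}\sqrt{0.7}}{\sqrt{70}}<0.15.
\]
If $0<8\delta^2\le3$, concavity gives $I(8\delta^2)\ge\frac83I(3)\,\delta^2>1.38\,\delta^2$,
while the bracket is below $1.36$. If $3\le8\delta^2\le8$, it gives
$I(8\delta^2)\ge I(8)\,\delta^2>0.86\,\delta^2$, while the bracket is below $0.83$. If
$\delta=0$, then $f=I$, which is positive unless $q_z=0$.

Every ${\bf q}\ne0$ thus has a strictly positive coefficient in Eq.~(\ref{B3}). Among
constants, Eq.~(\ref{rearr}) selects $|\Delta|=\Delta_1$. This proves (ii).

We turn to result (iii). Let $a_i$ and $b_l$ be the eigenvalues of $H_0$ in the upper
and lower Nambu blocks. For any pairing matrix,
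\begin{equation}
\tfrac12\Tr(|H|-|H_0|)\le\sum_{il}\frac{|\Delta_{il}|^2}{K_{il}},\qquad
K_{il}=\begin{cases}|a_i|+|b_l|,&a_ib_l\le0,\\
\big(\sqrt{|a_i|}+\sqrt{|b_l|}\big)^2,&a_ib_l>0.\end{cases}\label{K}
\end{equation}
The proof does not use the form of the dispersion, so Eq.~(\ref{K}) also holds for the
exact Bloch spectrum at any lattice depth and coupling.

Let $Y$ be the difference of the negative-energy projectors of $H$ and $H_0$. Let
$Y_{++}\ge0$ and $Y_{--}\le0$ be its blocks on the nonnegative and negative subspaces
of $H_0$. The standard identity $Y^2=Y_{++}-Y_{--}$ \cite{bach} gives
\[
-\tfrac12\Tr(|H|-|H_0|)=\Tr|H_0|Y^2+2\,\mathrm{Re}\sum_{il}\Delta_{il}^*Y_{il}.
\]
The entries of $Y$ between the two Nambu blocks contribute
$\sum(|a_i|+|b_l|)|Y_{il}|^2$ to $\Tr|H_0|Y^2$. By the inequality of arithmetic and
geometric means, the entries within the blocks contribute at least the sum of the
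squared moduli of the corresponding entries of $Z=|H_0|^{1/4}Y|H_0|^{1/4}$. Each of
$Z_{++}$ and $Z_{--}$ has a definite sign, so $\Tr(Z_{\pm\pm}\sigma_z)^2\ge0$. That sum
is therefore at least $2\sum_{a_ib_l>0}\sqrt{a_ib_l}\,|Y_{il}|^2$. Hence
$\Tr|H_0|Y^2\ge\sum K_{il}|Y_{il}|^2$, and completing the square proves
Eq.~(\ref{K}).

For the component $\Delta_{\bf q}$ write $a=d+w$ and $b=d-w$, where
\[
d=\tfrac12\big[uq_z+(1-P)T({\bf k}+{\bf q}_\perp)-(1+P)T({\bf k})\big]
\]
does not depend on $p$. The region $|w|>|d|$ contributes $\ln(\Lambda/|d|)$ to
$\int dw/K$. The region $|w|<|d|$ contributes
\[
\int_{-|d|}^{|d|}\frac{dw}{2\big(|d|+\sqrt{d^2-w^2}\big)}=\frac\pi2-1.
\]
As a function of $k_x$, $d$ is a constant plus a cosine of amplitude
$J|(1-P)e^{iq_x}-(1+P)|\ge R$. Equation (\ref{lam}) then gives
$\langle\ln(2|d|/\Delta_1)\rangle\ge\ln(J/J_c)$ for every ${\bf q}$. This shows that
$J_c$ is the linear instability among all wave vectors. It also gives, for every
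field and both arrays,
\begin{equation}
\Omega[\Delta]\ge\frac{\eta^2}{2\pi u}\left[\ln\frac J{J_c}-\frac\pi2+1\right],
\end{equation}
which proves (iii).

At fixed density and lattice depth these thresholds become polarizations. By
Eq.~(\ref{Jc}), $J=\nu J_c$ corresponds to
\begin{equation}
P_\nu=\left(1+\frac{16JE_F}{\nu\Delta_0^2}\right)^{-1/2}.
\end{equation}
The gas is paired throughout $0<P<P_1$, and this window approaches full polarization
as $JE_F/\Delta_0^2\to0$. Whatever the crystal structure, the true upper edge lies
between $P_1$ and $P_{1.77}<1.34P_1$. When $P_1\le1/4$, result (ii) identifies the
ground state on at least the lower half of $(0,P_1)$ for the square array, and on at
least the lower $70\%$ for the planar array.

\section{Phase profile in a harmonic trap}\label{trap}

In the local density approximation $h=2PE_F$ is uniform, while $\mu=E_F+h^2/4E_F$, and
with it $E_F$, decreases outward. Equation (\ref{Jc}) gives
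\[
\frac{\partial\ln(J/J_c)}{\partial\ln v}\bigg|_h
=\frac{2\pi v}{|g_1|}-6-\frac{4P^2}{1-P^2}.
\]
This is positive wherever the limit of Sec.~\ref{model} applies, so $J/J_c$ decreases
outward in that region.

For a square array and fields of class (i), the sequence from the center is therefore
normal, gapless FFLO and gapped FFLO. The amplitude grows linearly with distance from
the normal core, by Eq.~(\ref{third}). Lowering $J$ removes first the normal core and
then the gapless shell. This agrees with the spreading of FFLO to the trap center found
numerically in Ref.~\cite{cui}. The dilute edge of the cloud is outside our limit.

\section{Summary}\label{summary}

We have minimized the weak-coupling mean-field energy of a polarized gas in an array of
tubes over all axial pairing profiles, and obtained the FFLO window, the closing of the
gap and the order of the transition. For pairing fields with arbitrary transverse
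structure, we proved that the cosine is the unique ground state in a finite part of the
phase diagram and that pairing is absent above $1.77J_c$. The two arrays differ at
$J_c$. Among axial profiles the square array has a third-order transition, whereas in
the planar array a two-dimensional crystal intervenes.

The results do not cover shallow lattices, the immediate vicinity of $P=0$ and $P=1$, or
fluctuations beyond mean field. Outside the ranges of results (ii) and (iii), the optimal
transverse structure remains undetermined.

\end{document}
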